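\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}

\title{Global renormalization group flow and corrections to scaling in magnets with cubic random anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnets with random easy axes confined to the edges of a hypercube are expected to order with random Ising exponents. What is known about their approach to this limit rests on local stability and on numerically integrated trajectories. We control the four-coupling flow analytically for every number of spin components. The one-loop equations reduce to a single hypergeometric equation, which gives the boundary of the random Ising basin explicitly. Near four dimensions we prove convergence inside this boundary to all loop orders and find the effective exponent in closed form. In three dimensions we express the leading correction to scaling exactly through the random Ising free energy. It follows that the effective exponents always approach their limits from above. The stability matrix contains a Jordan block, which produces a logarithm in the sample-to-sample fluctuations.
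\end{abstract}

\begin{keyword}
random anisotropy \sep renormalization group \sep effective exponents \sep corrections to scaling
\PACS 64.60.Ak \sep 75.10.Nr
\end{keyword}
\end{frontmatter}

\section{Introduction}

The effect of a quenched random anisotropy on a magnetic phase transition depends on how the easy axes are distributed. For the \emph{cubic distribution}, the renormalization group (RG) has a stable fixed point (FP) that describes decoupled copies of the random Ising model (RIM). A stable FP matters only if the physical trajectories reach it. Here it is also approached very slowly, so that measurements give \emph{effective} exponents. Dudka, Folk and Holovatch \cite{DFH} studied both questions by integrating resummed two-loop equations for $m=2,3,4$ spin components. Our aim is to answer them for every $m\ge2$, in a way that does not depend on the loop order.

Section~\ref{rev} recalls earlier work and Section~\ref{ham} fixes the model. In Section~\ref{rg} we solve the one-loop flow and determine the basin of the RIM FP near $d=4$. We then obtain the effective critical behaviour, first near $d=4$ and then in $d=3$. Section~\ref{concl} summarizes the results and their limits. The all-orders convergence proof is in the Appendix.

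\section{A short review of earlier studies}\label{rev}

The random anisotropy model \cite{HPZ} has the Hamiltonian
\begin{equation}
\mathcal H=-J\sum_{\langle{\bf R},{\bf R}'\rangle}\vec S_{\bf R}\cdot\vec S_{{\bf R}'}
-D\sum_{\bf R}(\hat x_{\bf R}\cdot\vec S_{\bf R})^2 ,\qquad J,D>0,
\end{equation}
with $m$-component spins. For the cubic distribution each $\hat x_{\bf R}$ lies along a coordinate axis chosen uniformly and independently.

\subsection{Experiments and simulations}

Crystalline rare-earth compounds with a discrete set of axes can be ferromagnetic when the anisotropy is weak (see the review in Ref.~\cite{DFH}). Simulations of a related cubic model found either a transition with nearly pure exponents or a first-order one, depending on $m$ and on the anisotropy \cite{Fisch}.

\subsection{Renormalization group treatment}

The one-loop equations are due to Aharony \cite{Aharony75}. The RIM FP appears at two loops, at couplings of order $\sqrt\varepsilon$, where $\varepsilon=4-d$ \cite{Khmel}. Its role for the cubic distribution was recognized in Refs.~\cite{MG,KL}. Following Ref.~\cite{DFH}, we call it FP~XV. That work found peaks in the effective susceptibility exponent along most of the computed trajectories.

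The most advanced analysis is that of Calabrese, Pelissetto and Vicari \cite{CPV}. They showed nonperturbatively that FP~XV is locally stable, with corrections to scaling of order $\tau^{-\alpha}$. Here $\tau$ is the reduced temperature and $\alpha<0$ is the RIM specific heat exponent. They studied its accessibility in $d=3$ numerically, with resummed five-loop functions. For isotropic and generic distributions no accessible stable FP is found \cite{Aharony75,Shapoval}; we do not treat those cases.

\subsection{Open questions}

To our knowledge, the basin of FP~XV has not been determined analytically. It has also been unknown whether the peaks are an accident of the initial conditions. Finally, the sign and the amplitude ratios of the slow correction have not been given.

\section{Effective Hamiltonian}\label{ham}

Averaging over the axes with $n\to0$ replicas gives the quartic interaction \cite{Aharony75,DFH}
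\begin{equation}\label{H}
\frac1{4!}\sum_{i,j=1}^m\sum_{\sigma,\sigma'=1}^n
\left(u+v\,\delta_{\sigma\sigma'}+w\,\delta_{ij}+y\,\delta_{ij}\delta_{\sigma\sigma'}\right)
(\phi_i^\sigma)^2(\phi_j^{\sigma'})^2 .
\end{equation}
Each component $i$ is a RIM with self-coupling $v+y$ and disorder variance proportional to $-(u+w)$. The coupling $v$ links the energies of different components, and $-u$ measures the covariance of their disorder.

We put $W=-w$ and consider the region
\begin{equation}
\mathcal D:\qquad v>0,\quad W>0,\quad 0\le u\le W/m .
\end{equation}
The spin model at weak anisotropy gives $u=W/m$ and $y=0$. A crystal field gives $y$ of either sign. The quartic form is stable for $v+y>0$ \cite{MG,CPV}.

\section{Critical behaviour from the renormalization group flow}\label{rg}

\subsection{Renormalization group functions}

Let $\ell$ be the flow parameter, and let a dot denote the derivative with respect to $t=-\ln\ell$. In the minimal subtraction scheme the couplings $g=(u,v,w,y)$ obey $\dot g=\varepsilon g-b(g)$, where $b$ does not depend on $\varepsilon$. At $n=0$ the one-loop equations are \cite{Aharony75,DFH}
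\begin{equation}\label{one}
\begin{aligned}
\dot u&=u\left(\varepsilon-\tfrac43u-\tfrac{m+2}3v+\tfrac23W-y\right)+\tfrac13vW,\\
\dot v&=v\left(\varepsilon-2u-\tfrac{m+8}6v+\tfrac23W-y\right),\\
\dot W&=W\left(\varepsilon-2u-\tfrac23v+\tfrac43W-y\right),\\
\dot y&=y\left(\varepsilon-2u-2v+2W-\tfrac32y\right)+\tfrac43vW .
\end{aligned}
\end{equation}
On the RIM plane $u=v=0$, the two-loop contributions to $\dot W/W$ and $\dot y/y$ are, respectively \cite{DFH},
\begin{equation}\label{two}
\tfrac76W^2-\tfrac{11}6Wy+\tfrac5{12}y^2,\qquad
\tfrac{41}{18}W^2-\tfrac{23}6Wy+\tfrac{17}{12}y^2 .
\end{equation}
FP~XV has $u^*=v^*=0$, $W^*\simeq\frac34y^*$ and $y^*\simeq\sqrt{96\varepsilon/53}$.

About the higher orders we need only three exact properties.

(S1) \emph{$b_v=0$ at $v=0$, and $b_w=0$ at $w=0$.} At $v=0$ the replicas of each component can be permuted separately, and only $v$ breaks this symmetry. Exchanging components and replicas gives the statement for $w$.

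(S2) \emph{If $vw=0$, then $b_u=0$ at $u=0$ and $b_y=0$ at $y=0$.} In the first case the components or the replicas decouple. In the second case the symmetry is $O(n)^m$ or $O(m)^n$.

(S3) \emph{$\partial_ub_u=\partial_vb_v=\partial_wb_w$ at $u=v=w=0$.} There the theory consists of $mn$ identical independent Ising models. The couplings between two of them, which are $u$, $u+v$ or $u+w$, all renormalize by the same factor to first order.

By ``all loop orders'' we mean that $b$ is \emph{any} smooth function near $g=0$ that has the two-loop expansion of Ref.~\cite{DFH} and satisfies (S1)--(S3). Every finite loop order is included.

\subsection{Asymptotic critical behaviour}

\subsubsection{Solution of the one-loop equations}

Introduce $x=v/W$, $r=u/W$ and $z=y/W$. Let a prime denote $d/d\theta$, where $d\theta=W\,dt$. Equations (\ref{one}) become
\begin{align}
x'&=-\tfrac23x-\tfrac{m+4}6x^2,\label{x}\\
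r'&=-\tfrac23r(1-r)+\tfrac13x(1-mr),\label{r}\\
z'&=\tfrac23z-\tfrac12z^2+\tfrac43x(1-z),\label{z}\\
W'&=\varepsilon+W\left(\tfrac43-2r-\tfrac23x-z\right).\label{W}
\end{align}
Equation (\ref{x}) is solved by
\begin{equation}
\zeta\equiv\frac{(m+4)v}{(m+4)v+4W}=\zeta_0\,e^{-2\theta/3}.
\end{equation}
The two Riccati equations (\ref{r}) and (\ref{z}) are in fact the same equation, because
\begin{equation}
\tilde z=\tfrac43(1-r)+\tfrac{m-4}3x
\end{equation}
also satisfies (\ref{z}). Indeed, on substitution both sides equal
\[
\tfrac89r(1-r)+\tfrac19(4-2m+4mr)x-\tfrac1{18}(m^2-16)x^2 .
\]

Putting $z=2\psi'/\psi$ in (\ref{z}) gives $\psi''=(\frac23-\frac43x)\psi'+\frac23x\psi$. In terms of $\vartheta=\zeta\,d/d\zeta$ this is the hypergeometric equation
\begin{equation}\label{hyp}
\vartheta(\vartheta+1)\psi=\zeta(\vartheta+A_+)(\vartheta+A_-)\psi,\qquad
A_\pm=\frac{m+12\pm\sqrt{m^2+48}}{2(m+4)} .
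\end{equation}
Two solutions of (\ref{hyp}) thus determine $z$ and $r$ along any trajectory.

The solution regular at $\zeta=0$ is $F={}_2F_1(A_+,A_-;2;\zeta)$. Since $A_\pm>0$, it is positive and increasing on $[0,1)$. It gives the special solution $z_c=2F'/F$ of (\ref{z}), that is, the invariant surface
\begin{equation}\label{yc}
y=y_c(v,W)\equiv-\,v\,(1-\zeta)\,
\frac{{}_2F_1(A_++1,A_-+1;3;\zeta)}{{}_2F_1(A_+,A_-;2;\zeta)} .
\end{equation}

Define $Y=(z-z_c)F$ and $\tilde Y=(\tilde z-z_c)F$. Subtracting the equations for $z$ and $z_c$, and likewise for $\tilde z$, we get
\begin{equation}\label{Y}
Y'/Y=\tfrac23-\tfrac43x-\tfrac12z,\qquad
\tilde Y'/\tilde Y=\tfrac23-\tfrac43x-\tfrac12\tilde z .
\end{equation}
Together with (\ref{W}) this gives $[\ln|W\tilde Y^3/Y^2|]'=\varepsilon/W-\frac m2x$. Since $[\ln(1-\zeta)]'=\frac{m+4}6x$, we obtain the exact integral
\begin{equation}\label{Lam}
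\Lambda\equiv W(1-\zeta)^{3m/(m+4)}\,\frac{\tilde Y^3}{Y^2}=\Lambda_0\,\ell^{-\varepsilon}.
\end{equation}
It determines $W$, and one quadrature relates $\theta$ to $\ell$. This completes the solution. On the RIM plane, $\Lambda$ reduces to a multiple of the familiar invariant $W^3/y^2$.

The fate of a trajectory follows from (\ref{Y}), which is linear in $1/Y$:
\begin{equation}\label{lin}
(1/Y)'=-\left(\tfrac23-\tfrac43x-\tfrac12z_c\right)(1/Y)+\frac1{2F}.
\end{equation}
As $\theta\to\infty$ we have $x,z_c\to0$ and $F\to1$. Every solution of (\ref{lin}) therefore tends to $3/4$.
\begin{itemize}
\item If $y>y_c$, then $1/Y$ stays positive and $z\to4/3$.
\item If $y<y_c$, then $1/Y$ reaches zero from below at finite $\theta$, and $z\to-\infty$.
\end{itemize}
By (\ref{r}) the interval $0\le r\le1/m$ is invariant and $r\to0$. Hence $\tilde z\to4/3$, which forces $\tilde Y>0$. For $y>y_c$ the trajectory thus turns towards the ray $u=v=0$, $W=\frac34y$, and $\Lambda/y\to1$.

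The surface (\ref{yc}) lies strictly inside the stability region: $-v<y_c<0$. The upper bound is clear. For the lower bound, note that $s=z+x$ obeys
\[
s'=\tfrac23s-\tfrac12s^2-\tfrac13xs-\tfrac{m-1}6x^2 .
\]
Once $s\le0$, it stays negative and $(\ln|s|)'\ge\frac23-\frac13x$. This is impossible on the surface, where $s\to0$.

For $W\gg v$ one has $y_c\to-v$. For $W\ll v$, the behaviour of $F$ at $\zeta=1$ gives
\begin{equation}
y_c\to-\tfrac{4-m}3\,v\quad(m<4),\qquad
y_c\propto-\,v^{8/(m+4)}\,W^{(m-4)/(m+4)}\quad(m>4).
\end{equation}

\subsubsection{All loop orders}

The one-loop flow has no FP on the limiting ray, and for $\varepsilon>0$ it runs to infinity along it. The higher orders stop this growth but preserve the division of trajectories found above.

\medskip\noindent{\bf Result I.} {\it Let $m\ge2$ and $K>0$. To all loop orders, there are $\varepsilon_0,\delta>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.

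(a) Every trajectory that starts in $\mathcal D$ with $y\ge0$, $W\le K(v+y)$ and $v+y+W\le\delta$ converges to FP~XV. The disorder may be arbitrarily weak.

(b) Let the initial ratios $(x,r,z)$ lie in a compact subset of $\mathcal D$ disjoint from the surface (\ref{yc}). Let $W(0)\le\delta$, where $\varepsilon_0$ and $\delta$ now depend on this subset. If $y>y_c$, the trajectory converges to FP~XV. If $y<y_c$, it enters the unstable region $v+y<0$ while all couplings are still small.

At $\varepsilon=0$, convergence to FP~XV is replaced by $u/W,\,v/W\to0$, $W/y\to3/4$ and $y\simeq\sqrt{48/(53t)}$.}
\medskip

Part (a) is proved in the Appendix, under the weaker condition $0\le u\le\frac34W$.

For part (b), note that on bounded sets of ratios the higher orders add $O(W)$ to (\ref{x})--(\ref{z}), while $W'=\varepsilon+O(W)$. On a fixed $\theta$-interval we then have $W=O(\delta+\varepsilon)$, and the ratios follow their one-loop values with an error of the same order. If $y>y_c$, the one-loop solution reaches $z>1$ with $0<r\le1/m$ at a finite $\theta$, and part (a) applies from there. If $y<y_c$, it reaches $z+x=-1$ at a finite $\theta$. By compactness these statements are uniform in the initial ratios, which proves (b).

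A flow into $v+y<0$ is the usual signal of a fluctuation-induced first-order transition. Thus (\ref{yc}) is the tricritical surface at weak coupling. Stability of the bare Hamiltonian does not suffice for a continuous transition, since the wedge $-v<y<y_c$ is stable and lies outside the basin.

\subsection{Effective critical behaviour}

\subsubsection{Near four dimensions}

To first order in the running couplings, the effective susceptibility exponent is \cite{DFH}
\begin{equation}\label{geff}
\gamma_{\rm eff}=1+\tfrac16u+\tfrac{m+2}{12}v-\tfrac16W+\tfrac14y .
\end{equation}
Take initial couplings $\sqrt\varepsilon\,\hat g$, with fixed $\hat g\in\mathcal D$ above the surface (\ref{yc}). The crossover then has two stages. The fast stage, $t=O(\varepsilon^{-1/2})$, is described by (\ref{geff}) and the one-loop solution. The slow stage is as follows.

\medskip\noindent{\bf Result II.} {\it As $\varepsilon\to0$ at fixed $\ell^\varepsilon\in(0,1)$,
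\begin{equation}\label{slow}
\gamma_{\rm eff}-1=\frac{y^*}8\left[1+\left(\frac{y^{*2}}{\Lambda_0^2}-1\right)\ell^{2\varepsilon}\right]^{-1/2}(1+o(1)),
\end{equation}
where $\Lambda_0$ is the value of (\ref{Lam}) at the initial couplings.}
\medskip

To prove this, fix a large $\Theta$. The interval $\theta\le\Theta$ takes a time $O(\varepsilon^{-1/2})$, so on it the one-loop solution holds and $\ell^\varepsilon\to1$. At its end $y=\Lambda_0$, $x=r=0$ and $z=4/3$, up to errors that vanish when $\varepsilon\to0$ and then $\Theta\to\infty$.

By Step~3 of the Appendix, $W$ remains of order $\sqrt\varepsilon$, and $x$, $r$ and the remaining integral $\int(u+v)\,dt$ vanish in the same limit. By (\ref{A4}), $z$ stays close to $4/3$. Equation (\ref{A5}) therefore reduces to $\dot y=y(\varepsilon-\frac{53}{96}y^2)$, while (\ref{geff}) reduces to $\gamma_{\rm eff}=1+y/8$. Integration gives (\ref{slow}).

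The slow stage thus depends on the four initial couplings only through $\Lambda_0$. It starts at the height $1+\Lambda_0/8$, and it lies above the asymptotic exponent if and only if $\Lambda_0>y^*$. This height grows like $(y-y_c)^{-2}$ near the tricritical surface. For $u=W/m$, $y=0$ and $W\gg v$ one finds $\Lambda_0\simeq[4(m-1)/(3m)]^3\,W^3/v^2$.

\subsubsection{Three dimensions}

We now use no expansion in $\varepsilon$. We assume the standard scaling theory of a stable FP \cite{Wegner} and the following published properties of the RIM.
\begin{itemize}
\item The exponents are $\nu=0.683(2)$, $\eta=0.036(1)$, $\gamma=1.341(4)$, $\beta=0.354(1)$ and $\alpha=-0.049(6)$. The leading correction exponent is $\omega=0.33(3)$ \cite{HPPV}.
\item The specific heat has an upward cusp, $C=C_0-\mathcal A^\pm|\tau|^{-\alpha}$ with $\mathcal A^\pm>0$. This follows from the positive values of the amplitude ratios $R_\xi^+=0.2885(15)$ \cite{CMPV} and $\mathcal A^+/\mathcal A^-=1.6(3)$ \cite{CDPV}.
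\end{itemize}
Only the inequalities $0<-\alpha/\nu<\omega$ and $\mathcal A^\pm>0$ enter the derivation.

\medskip\noindent{\bf Result III.} {\it Consider any $m\ge2$ and any trajectory with $v>0$ that is attracted by FP~XV. Let $f_s(\tau,h)$ be the singular free energy density of the RIM, and let $h_i$ be the field acting on component $i$. Including the leading correction, the singular free energy density is
\begin{equation}\label{Fs}
F_s=\sum_if_s(\tau,h_i)+\hat v\sum_{i<j}\partial_\tau f_s(\tau,h_i)\,\partial_\tau f_s(\tau,h_j),
\end{equation}
with a single nonuniversal constant $\hat v>0$. As $\tau\to0$,
\begin{equation}\label{above}
\frac{\gamma_{\rm eff}}\gamma-1\simeq\frac{\nu_{\rm eff}}\nu-1\simeq|\alpha|c^+\tau^{|\alpha|},\qquad
\frac{\beta_{\rm eff}}\beta-1\simeq|\alpha|c^-|\tau|^{|\alpha|},
\end{equation}
where $c^\pm=(m-1)\hat v\mathcal A^\pm/(1-\alpha)$ are positive.}
\medskip

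\emph{Linearized flow.} At $u=v=0$ the theory consists of $m$ independent replicated RIMs. By replica symmetry, the operators $(\phi_i^\sigma)^2$ of one component have the anomalous dimension matrix $\Gamma=\gamma_1\mathbf 1+\gamma_2\mathbf P$, where $\mathbf P$ is the $n\times n$ matrix of ones. At $n=0$, $\gamma_1^*=2-1/\nu$.

Two different components are coupled by the matrix $G=v\mathbf 1+u\mathbf P$. To first order in $G$, each factor of this product operator is renormalized within its own RIM. Hence $\dot G=\varepsilon G-\Gamma G-G\Gamma$. Using $\mathbf P^2=n\mathbf P\to0$, we obtain at the FP
\begin{equation}\label{jordan}
\dot v=-\omega_0v,\qquad \dot u=-\omega_0u-2\gamma_2^*v,\qquad
\omega_0=2\gamma_1^*-\varepsilon=-\alpha/\nu .
\end{equation}
The diagonal entries are the known ones \cite{CPV}. The off-diagonal entry makes the matrix a Jordan block, so that
\begin{equation}\label{uv}
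v\simeq v_\infty\ell^{\omega_0},\qquad
u\simeq(u_\infty+2\gamma_2^*v_\infty\ln\ell)\,\ell^{\omega_0}.
\end{equation}
The functions of Ref.~\cite{DFH} have this structure, with $2\gamma_2=\frac13w-\frac19w^2+\dots$. Both terms are negative for $w<0$. The underlying mixing of energy operators at $n=0$ is the one found by Cardy \cite{Cardy}.

The amplitude $v_\infty$ is strictly positive. Indeed, (S1) gives $\dot v/v=-\omega_0+O(|g-g^*|)$, and the remainder is integrable in $t$.

\emph{Scaling function.} Since $\omega_0<\omega$, the leading correction to any observable is linear in the couplings (\ref{uv}), taken at $\ell\sim1/\xi$. Its coefficients belong to the FP. They can therefore be computed by perturbing the decoupled RIMs to first order.

The $u$ term contains two free replica sums. It is of order $n^2$ and drops out of the averaged free energy. The $v$ term is $\hat v\sum_{i<j}\int E_iE_j$, where $E_i$ is the operator conjugate to $\tau$ in component $i$ and $\hat v$ is a positive multiple of $v_\infty$. In the unperturbed theory both the fields and the disorder of different components are independent. The first-order change of the free energy density is thus $\hat v\sum_{i<j}\partial_\tau f(\tau,h_i)\,\partial_\tau f(\tau,h_j)$. The regular part of $\partial_\tau f$ only redefines $\tau$ and the background. This leaves (\ref{Fs}).

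At $h_i=0$ we have $\partial_\tau f_s=\mathcal A^\pm\tau|\tau|^{-\alpha}/(1-\alpha)$. By the same factorization, the averaged two-point function and the magnetization of one component are those of the RIM at the shifted temperature
\begin{equation}\label{shift}
\tilde\tau=\tau+(m-1)\hat v\,\partial_\tau f_s=\tau\left(1+c^\pm|\tau|^{|\alpha|}\right).
\end{equation}
Logarithmic differentiation of $\chi\propto\tilde\tau^{-\gamma}$, $\xi\propto\tilde\tau^{-\nu}$ and $M\propto|\tilde\tau|^\beta$ gives (\ref{above}). This completes the derivation.

\emph{Consequences.} First, $\gamma_{\rm eff}$ approaches $\gamma$ from above. Any curve that starts below $\gamma$, for example at the mean-field value, must have a maximum. The peak seen on most trajectories in Ref.~\cite{DFH} is therefore present on all such curves. The slow tail is strongly underestimated at two loops, where $\omega_0\approx0.0036$ instead of $0.07$.

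Second, write the relative correction to a quantity $X$ as $a_X|\tau|^{|\alpha|}$. Equation (\ref{shift}) gives $a_\chi=-\gamma c^+$, $a_\xi=-\nu c^+$ and $a_M=\beta c^-$. Differentiating (\ref{Fs}) twice gives $a_C=(1-2\alpha)c^+$ for the singular specific heat above $T_c$. The ratios are universal and independent of $m$:
\begin{equation}
\begin{gathered}
\frac{a_\chi}{a_\xi}=2-\eta=1.964(1),\qquad
\frac{a_C}{a_\chi}=-\frac{1-2\alpha}\gamma=-0.82(1),\\
\frac{a_M}{a_\chi}=-\frac{\beta\mathcal A^-}{\gamma\mathcal A^+}=-0.16(3).
\end{gathered}
\end{equation}
In particular, the leading correction cancels when $\chi$ is plotted against $\xi$.

Third, the logarithm in (\ref{uv}) is observable. Let $\chi_i$ be the susceptibility of component $i$ in a sample of size $L\gg\xi$. Let $q\propto-u$ be the covariance of the local temperatures of two components. Gaussian integration by parts shows that, to first order, $q$ contributes $qL^{-d}(\partial_\tau\chi)^2$ to the covariance of $\chi_i$ and $\chi_j$. The contribution of $v(\ell)$ carries no logarithm. Inserting (\ref{uv}) and using hyperscaling, we get for $i\ne j$
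\begin{equation}\label{log}
\frac{\overline{\chi_i\chi_j}-\overline{\chi_i}\;\overline{\chi_j}}{\overline{\chi_i}\;\overline{\chi_j}}
\simeq{\rm const}\cdot\gamma_2^*\,\hat v\left(\frac\xi L\right)^{d}\tau^{|\alpha|}\,|\ln\tau| ,
\end{equation}
with a positive constant. The relative variance of the total susceptibility contains this term. Its leading correction is therefore not the pure power $\tau^{|\alpha|}$.

\subsubsection{Many components}

Let $m\to\infty$ with $mu$, $\lambda=m\hat v$, $v+y$ and $u+w$ fixed. The average of $E_j$ over the components then ceases to fluctuate, and the temperature shift holds self-consistently at any $\lambda$. This is Fisher renormalization \cite{Fisher}, which Emery obtained in the same way for the pure cubic model \cite{Emery}. With $C$ the specific heat of the RIM,
\begin{equation}
\tau=\tilde\tau+\lambda\int_0^{\tilde\tau}C(\tau_1)\,d\tau_1,\qquad
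\gamma_{\rm eff}(\tau)=\gamma_{\rm eff}^{\rm RIM}(\tilde\tau)\,
\frac{1+\lambda\bar C(\tilde\tau)}{1+\lambda C(\tilde\tau)} ,
\end{equation}
where $\bar C$ is the mean of $C$ over $(0,\tilde\tau)$. Since $C\ge0$ and $C(0)$ is finite, $\tau$ increases with $\tilde\tau$ and is asymptotically proportional to it. In this limit the RIM exponents therefore hold in $d=3$ for every $\lambda>0$. The formula sums all the corrections $\tau^{k|\alpha|}$. It lies above the RIM curve throughout the range in which $C$ decreases from its cusp.

\section{Conclusions}\label{concl}

The one-loop flow of the cubic random anisotropy model is exactly solvable for every $m$. Near four dimensions the surface (\ref{yc}) separates convergence to the random Ising FP from runaway, and this division survives all higher loop orders. The integral (\ref{Lam}) then fixes the slow crossover and the height of its overshoot.

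In three dimensions the leading correction to scaling is determined by the random Ising free energy and one positive constant. The effective exponents approach their limits from above, and the correction amplitudes have exactly known ratios.

Results I and II require small $\varepsilon$ and small couplings. We have not proved global convergence in $d=3$ at finite $m$, where the evidence remains that of Refs.~\cite{DFH,CPV}. Result III does not depend on the loop order, but it relies on scaling theory and on the quoted properties of the RIM. The logarithm (\ref{log}) needs in addition $\gamma_2^*\ne0$, which we know from the perturbative series.

\appendix
\section{Appendix}

Here we prove Result I(a) and its version at $\varepsilon=0$. Put
\[
a=v+y,\qquad \rho=a+W,\qquad s=a/W,\qquad I=W^3/a^2 .
\]
Let $\mathcal K$ be the cone $v,W>0$, $y\ge0$, $0\le r\le\frac34$. The constants $c,C>0$ and those in $O(\cdot)$ depend only on $m$, $K$ and $b$. We follow the trajectory as long as $\rho<\rho_0$, where $\rho_0$ is small and fixed. Step~3 shows that this holds forever.

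By (S1), (S2) and Taylor's formula,
\[
b_v=vB_v,\quad b_w=wB_w,\quad b_u=uB_u+vw\tilde B_u,\quad b_y=yB_y+vw\tilde B_y ,
\]
with smooth coefficients, where $\tilde B_u=\frac13+O(\rho)$ and $\tilde B_y=\frac43+O(\rho)$. By (S3), $B_u$, $B_v$ and $B_w$ coincide on the $y$ axis. In $\mathcal K$, the nonlinear parts of their differences are therefore $O(\rho)(v+W)$. Using (\ref{one}), we get in $\mathcal K$
\begin{align}
\dot x/x&=-\tfrac{m+4}6v-\tfrac23W+O(\rho)(v+W),\label{A1}\\
\dot r&=-\tfrac23Wr(1-r)+\tfrac13v(1-mr)+O(\rho)(v+rW),\label{A2}\\
\dot a/a&=\varepsilon-\tfrac32a-\tfrac{m-1}6v^2/a+2(W-u)+O(\rho^2),\label{A3}\\
\dot s/s&=\tfrac23W-\tfrac12a-\tfrac13v-\tfrac{m-1}6v^2/a+O(\rho^2).\label{A4}
\end{align}

\emph{Step 1: the cone is invariant.} By (S1), $v$ and $W$ cannot vanish. We have $\dot u>0$ at $u=0$ and $\dot y>0$ at $y=0$. At $r=\frac34$, (\ref{A2}) gives
\[
\dot r=-\tfrac18W-\tfrac{3m-4}{12}v+O(\rho)(v+W)<0 .
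\]

\emph{Step 2: the disorder becomes comparable to the self-coupling.} Let $s_0=\min\{1/K,\,2/(m+4)\}$, so that $s(0)\ge s_0$. Since $v\le a$, at $s=s_0$ equation (\ref{A4}) gives $\dot s/s\ge\frac13W+O(W^2)>0$. For $s\ge2$, equations (\ref{A3}) and (\ref{A4}) give
\[
\dot s/s\le-a/7,\qquad -Ca\le\dot a/a\le\varepsilon-a/3 .
\]
While $s\ge2$ we thus have $a\le\max\{\delta,3\varepsilon\}$. This stage cannot last forever, because $\dot a\ge-Ca^2$ would make $\int a\,dt$ diverge.

Hence $s_0\le s\le2$ from some finite time $t_1\ge0$ on, and $\rho\le\frac32\max\{\delta,3\varepsilon\}$ up to that time. For $t\ge t_1$ the quantities $W$, $a$, $I$ and $\rho$ are comparable.

\emph{Step 3: the components decouple and the couplings stay small.} Measure $\theta$ from $t_1$. Equations (\ref{A1}) and (\ref{A2}) give $x'\le-x/2$ and $r'\le-r/7+x/2$. Since $x\le s\le2$, it follows that
\[
x+r\le Ce^{-\theta/7},\qquad \int_{t_1}(u+v)\,dt=\int(r+x)\,d\theta\le C .
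\]
On the RIM plane the one-loop terms cancel in $\dot I/I=3\dot W/W-2\dot a/a$. With (\ref{two}) we therefore obtain
\begin{equation}\label{A5}
\begin{gathered}
\dot I/I=\varepsilon-Q(W,a)+O(u+v)+O(\rho^3),\\
Q(W,a)=\tfrac{19}{18}W^2-\tfrac{13}6Wa+\tfrac{19}{12}a^2 .
\end{gathered}
\end{equation}
The form $Q$ is positive definite, because $169/36<361/54$. Also $Q(\frac34y,y)=\frac{53}{96}y^2$.

Apart from a term whose time integral is bounded, $\dot I/I$ thus lies between $\varepsilon-CI^2$ and $\varepsilon-cI^2$. Integrate from the last time at which the relevant bound changed sign, or from $t_1$ if there is none. This gives
\[
c\min\{I(t_1),\sqrt\varepsilon\}\le I(t)\le C\max\{I(t_1),\sqrt\varepsilon\}.
\]
For small $\delta$ and $\varepsilon_0$ we conclude that $\rho<\rho_0$ at all times. Finally, $\dot W\ge-CW^2$ implies $\theta\to\infty$, so $x,r\to0$.

\emph{Step 4: convergence for $\varepsilon>0$.} By Step~3, the limit set $\Omega$ of the trajectory is a compact invariant subset of the RIM plane. It lies in the simply connected region $s_0\le s\le2$, $0<W\le\rho_0$. There $W=Is^2$ and
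\[
(\ln s)'=\tfrac23-\tfrac12s+W\varphi_1,\qquad
(\ln I)'=\varepsilon/W-WQ(1,s)+W^2\varphi_2 ,
\]
with smooth functions $\varphi_{1,2}(s,W)$. In the coordinates $(\ln s,\ln I)$ the divergence of this field is $-\frac12s-\varepsilon/W+O(W)<0$. By Bendixson's criterion there is no periodic orbit.

At a FP the first equation determines a unique smooth function $s=\frac43+O(W)$. The second then reads $\varepsilon=\frac{53}{54}W^2(1+O(W))$, and its right-hand side increases with $W$. So there is exactly one FP, namely FP~XV.

Its Jacobian has diagonal entries $-\frac23+O(W)$ and $-2\varepsilon/W+O(W^2)$, and off-diagonal entries $O(W)$. Since $\varepsilon/W$ is of order $W$, the trace is negative and the determinant is positive. The FP is therefore a sink in the plane. By the Poincar\'e--Bendixson theorem every orbit in $\Omega$ tends to it, so it belongs to $\Omega$.

By (S1), (\ref{A1}) and (\ref{A2}), the transverse block of the linearized flow is triangular, with diagonal entries $-\frac23W^*+O(W^{*2})<0$. Thus FP~XV is a sink of the full flow. A trajectory with a sink in its limit set converges to that sink.

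\emph{Step 5: $\varepsilon=0$.} If $\int I^2dt$ were finite, (\ref{A5}) would give $I$ a positive limit, which is a contradiction. So the integral diverges, and (\ref{A5}) gives $I\to0$. Equation (\ref{A4}) becomes $(\ln s)'=\frac23-\frac12s+o(1)$, whence $s\to\frac43$ and $y\simeq\frac{64}{27}I$. The integrable term in (\ref{A5}) multiplies $I$ by a convergent factor. The remaining terms give $y^{-2}\simeq\frac{53}{48}t$, as claimed.

\end{document}
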